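\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{context}[theorem]{Context}

\newcommand{\gC}{{\mathfrak C}}
\newcommand{\bbL}{{\mathbb L}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cf}{\operatorname{cf}}

\begin{document}

\title[The theory of the generic pair]{The theory of the generic pair of a dependent theory does not depend on the cardinal}
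\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be dependent (NIP). We consider pairs $(N,M)$ of models of $T$ with $M$ saturated of cardinality $\lambda=\lambda^{<\lambda}$ and $N$ a $\lambda^+$-saturated extension. For regular $\kappa>|T|$ we prove that all such pairs with $\lambda>\kappa$ are $\bbL_{\infty,\kappa}$-equivalent. Hence Shelah's generic pairs have the same first order theory in all cardinals $\lambda\ge\aleph_2$, and every dependent theory has a canonical theory of pairs, as Poizat showed for stable ones. For countable $T$ this theory reduces to second order arithmetic with $T$ as a parameter. The pairs interpret second order logic on $\theta$ only if $2^\theta\le2^{\aleph_0}$. Examples show that the bounds on $\lambda$ are sharp and that second order arithmetic does occur.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
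\medskip

\noindent\S0\quad Introduction
\smallskip

\noindent\S1\quad Approximating external sets from inside
\begin{quote}
[We define the relation $Y\Subset X$. It gives a form of compactness for externally definable sets.]
\end{quote}

\noindent\S2\quad The covering theorem
\begin{quote}
[An externally definable $X$ is a limit of sets $Y\Subset X$ along convergent sequences. The sequences can be found without tying together any two given independent ones, even when these have the same length.]
\end{quote}

\noindent\S3\quad Frames
\begin{quote}
[A type over a saturated model is described by a code of size $<\kappa$ and a list of regular cardinals.]
\end{quote}

\noindent\S4\quad Existence of frames with prescribed cardinals
\begin{quote}
[Keeping the code, we change those cardinals, and the cardinality of the model, at will.]
\end{quote}

\noindent\S5\quad Consequences for pairs
\begin{quote}
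[We prove the theorems stated in \S0 and give the examples.]
\end{quote}

\section{Introduction}

We begin with the notions needed to read the statements. A complete first order theory $T$ is \emph{dependent} if every definable family of sets has finite VC dimension. Examples are the stable theories and the theories of real closed, $p$-adic and algebraically closed valued fields.

If $\lambda=\lambda^{<\lambda}>|T|$, then $T$ has a unique saturated model $M$ of cardinality $\lambda$. A \emph{$\lambda$-pair} is a $\lambda^+$-saturated elementary extension $N$ of this $M$, with a predicate for $M$. A quantifier over $N$ is in effect a quantifier over the externally definable subsets of $M$. So the theory of $(N,M)$ is a fragment of the second order theory of $M$.

One expects such a theory to be sensitive to $\lambda$. For the random graph every subset of $M$ is externally definable, and the pair interprets full second order logic on $\lambda$.

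The logic $\bbL_{\infty,\kappa}$ allows arbitrary conjunctions, and quantification over fewer than $\kappa$ variables at a time.

\medskip\centerline{$*\qquad*\qquad*$}\medskip

The following is known.
\begin{enumerate}
\item[$\odot_1$] For stable $T$, all $\lambda$-pairs are elementarily equivalent. They are \emph{belles paires} in the sense of Poizat \cite{Po}. The argument rests on definability of types. Its extension to unstable theories in \cite{CHY} concerns pairs in which $N$ realizes only definable types over $M$.
\item[$\odot_2$] Let $T$ be dependent. Let $\langle M_\alpha:\alpha<\lambda^+\rangle$ be a continuous elementary chain of models of cardinality $\lambda$ whose union $N$ is saturated of cardinality $\lambda^+$. Then for $\alpha<\beta$ of cofinality $\lambda$ in a club, the isomorphism type of $(M_\beta,M_\alpha)$ is constant. This is the \emph{generic pair} in $\lambda$. Shelah proved this for measurable $\lambda>|T|$ in \cite{Sh900}, and for $\lambda=\lambda^{<\lambda}>|T|+\beth_\omega$ in \cite{Sh950}. For club many $\beta$ we have $(M_\beta,M_\alpha)\prec(N,M_\alpha)$, so the generic pair has the first order theory of a $\lambda$-pair.
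\item[$\odot_3$] That theory may be independent, even for $\aleph_0$-stable $T$ (Kaplan and Shelah \cite{KS}).
\end{enumerate}

Problems 4.2 and 4.3 of \cite{Sh900} ask what can be said about the first order and infinitary theories of such pairs, and when they interpret second order logic. The annotated content of \cite{Sh900} announces a derived first order theory, to be obtained from the $\bbL_{\infty,\kappa_1}$-equivalence of the generic pairs in $\kappa_1<\kappa_2$. The proofs there, however, compare only pairs of the same cardinality, and the announced equivalence fails for valued fields (Example \ref{ex1}). We show that the derived theory nevertheless exists for every dependent $T$, with no large cardinal assumption.

\begin{theorem}\label{main}
\underline{The Transfer Theorem.}
Let $T$ be dependent and $\kappa=\cf(\kappa)>|T|$. If $(N_\ell,M_\ell)$ is a $\lambda_\ell$-pair and $\lambda_\ell>\kappa$ for $\ell=1,2$, then $(N_1,M_1)$ and $(N_2,M_2)$ are $\bbL_{\infty,\kappa}$-equivalent.
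\end{theorem}

We say that a structure \emph{interprets second order logic on $\theta$} if it interprets $(\theta,\mathcal P(\theta\times\theta),\in)$ by first order formulas with parameters.

\begin{conclusion}\label{cons}
Let $T$ be dependent.

\noindent 1) All $\lambda$-pairs with $\lambda\ge\aleph_2$ have the same first order theory $T^{\rm gp}$.

\noindent 2) If a $\lambda$-pair interprets second order logic on $\theta$, then $2^\theta\le2^{\aleph_0}$. So under GCH, $\theta$ is countable.

\noindent 3) If $T$ is countable, then $T^{\rm gp}$ is many-one reducible to the theory of second order arithmetic with $T$ as a parameter.
\end{conclusion}

Example \ref{ex2} shows that $\aleph_2$ cannot be lowered in (1), and that second order arithmetic occurs already for a stable $T$. This answers the two problems for pairs over a saturated model of a dependent theory. Longer chains, and the classification of the independent theories, are left open (Question \ref{q}).

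Here is the difficulty. A type over $M$ carries cofinalities, as a cut in a linear order does, and different $\lambda$ offer different cofinalities. If $\lambda_1=\aleph_2$, then two cuts of $M_2$ of cofinalities $\aleph_5$ and $\aleph_7$ must both be matched with cuts of $M_1$ of cofinality $\aleph_1$. We must show that no further type over $M_1$ can exploit this coincidence. That is the role of Claim \ref{one}. We must also build types with prescribed cofinalities, which is done in Theorem \ref{exist}.

Several ideas come from earlier work. The maximality argument in the proof of \ref{cover} is a local form of the one behind the type decomposition theorem of \cite[\S2]{Sh900}; for a different decomposition see \cite{Si2}. From \cite{Sh950} we take the plan of representing intermediate cofinalities by indiscernible sequences, and of deducing uniqueness from homogeneity. Claim \ref{split} is a relative of the polarized partition theorems of \cite[\S4A]{Sh950} and of generic compact domination \cite{Si1}. Covers of an externally definable set by its definable subsets were studied in \cite{CS} and \cite{BBKS}. Beyond textbook material, the proofs rely only on Fact \ref{facts}.

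\begin{context}
$T$ is a complete dependent theory with infinite models, in the language $L$, and $\kappa=\cf(\kappa)>|T|$. \emph{Tiny} means of cardinality $<\kappa$. The model $M$ is saturated of cardinality $\lambda=\lambda^{<\lambda}\ge\kappa$. The letters $\mu,\nu$ denote regular cardinals in $[\kappa,\lambda]$ unless we say otherwise. Tuples are finite unless we say otherwise.

A subset of $M^n$ is \emph{external} if it is $\varphi(M,d)$ for some $\varphi\in L$ and some $d$ in an elementary extension of $M$. Unless another structure is named, a \emph{definable} subset of $M^n$ is one defined in $L$ with parameters from $M$. We write f.i.p.\ for the finite intersection property.
\end{context}

\begin{fact}\label{facts}
1) (\cite[\S1]{Sh783}) The expansion $M^{\rm Sh}$ of $M$ by all external sets eliminates quantifiers and is dependent.

\noindent 2) (Honest definitions, \cite[\S1]{CS}) For each external $X$ there is $\theta(y,x)\in L$ such that for every finite $A\subseteq X$, some $e$ from $M$ satisfies $A\subseteq\theta(M,e)\subseteq X$.
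\end{fact}

A set which is externally definable in $M^{\rm Sh}$ is again external. Indeed, by (1) it is the limit of sets $\psi(M,b,d)$, with $\psi\in L$ and $d$ fixed, along an ultrafilter on the tuples $b$ of $M$. So it is $\psi(M,c,d)$, where $c$ realizes the average of that ultrafilter over $Md$.

\begin{definition}
Work in a dependent theory with a tiny language. An \emph{array} is a tiny family $I=\langle I_u:u\in\Lambda\rangle$ of mutually indiscernible sequences $I_u=\langle b_{u,i}:i<\mu_u\rangle$ of tiny tuples, whose \emph{lengths} $\mu_u$ are regular and $\ge\kappa$. We write $\bigcup I$ for the set of elements occurring in $I$.

A \emph{chain} is a family $\bar b=\langle b_{u,i(u,n)}:n<\omega,u\in\Lambda\rangle$ with $i(u,n)$ strictly increasing in $n$. All chains have the same type $\Phi(\bar z)$, the \emph{chain type} of $I$. ``For late $\bar b$'' means ``for all chains taken from suitable tails of the sequences''. The \emph{eventual type} of a tuple $a$ is
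\[
\ev_I(a)=\{\varphi(x,\bar z):\varphi(a,\bar b)\text{ holds for late }\bar b\}.
\]
\end{definition}

\begin{observation}\label{tails}
The type $\ev_I(a)$ is complete, and suitable tails of the $I_u$ are mutually indiscernible over $a$.
\end{observation}

\begin{proof}
A formula $\varphi(a,\bar z)$ mentions only the levels $n<k$ of a chain, for some $k$. Suppose it takes both truth values in all tails. Placing such pieces of $k$ levels one after another gives an indiscernible sequence on which $\varphi$ alternates infinitely often, which is impossible. Since there are fewer than $\kappa$ formulas, one choice of tails serves for all of them. Finally, two finite selections from these tails with the same order pattern in each $I_u$ occupy the same places in two chains.
\end{proof}

\section{Approximating external sets from inside}

The structure $M^{\rm Sh}$ is usually far from saturated. This section isolates the compactness that survives in it.

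\begin{definition}
An \emph{external type} $p(x)$ is an ultrafilter of the Boolean algebra of external subsets of $M^{|x|}$. For external $R(x,y)$ we write $(p\,x)R(x,b)$, or ``$R(a,b)$ for $p$-most $a$'', when $R(M,b)\in p$. This is an external condition on $b$. So the iterated quantifier $(p\,x)(q\,y)$ defines an external type, a \emph{product} of $p$ and $q$. The two types \emph{commute} if these quantifiers can always be interchanged.

A set $B$ is a \emph{support} of $p$ if it meets every member of $p$. We call $p$ \emph{$\mu$-complete} if any fewer than $\mu$ of its members have a common point. We call $p$ a \emph{$\mu$-limit} if there is a sequence of length $\mu$ in $M$ such that each member of $p$ contains a tail of it.
\end{definition}

\begin{observation}\label{comm}
1) A product of $\mu$-complete types is $\mu$-complete. A product of supports is a support of the product. A $\mu$-limit is $\mu$-complete and has a support of size $\le\mu$.

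\noindent 2) A $\mu$-complete type $p$ commutes with every $q$ having a support $B$ of size $<\mu$.

\noindent 3) An indiscernible sequence of length $\mu$ in $M$ has a limit. The limits of two mutually indiscernible sequences of regular lengths $\ge\kappa$ commute.
\end{observation}

\begin{proof}
Part (1) is immediate, and (3) follows from \ref{tails}. For (2), given $R(x,y)$, choose $a$ which agrees with $p$ on the set $(q\,y)R(x,y)$ and on all the sets $R(x,b)$ with $b\in B$. The sets $R(a,y)$ and $(p\,x)R(x,y)$ agree on $B$, so $q$ contains both or neither.
\end{proof}

\begin{definition}
1) $Y\Subset_\mu X$ means that every subset of $Y$ of size $<\mu$ is contained in a definable subset of $X$.

\noindent 2) A \emph{$\mu$-cover} of an external set $X$ is a pair $(Y,q)$ such that:
\begin{enumerate}
\item[(a)] $Y(y,z)$ is external, and $Y(M,b)\Subset_\mu X$ for all $b$ from $M$;
\item[(b)] $q(z)$ is an external type with a support of size $<\mu$;
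\item[(c)] $X=\{a:(q\,z)Y(a,z)\}$.
\end{enumerate}

\noindent 3) ${\rm Cov}_\mu$ is the statement that every external set has a $\mu$-cover.
\end{definition}

The relation $\Subset_\mu$ is preserved by shrinking the left side or enlarging the right side. It is also preserved by finite intersections, fibres and cylinders. If $Y\Subset_\mu X$, then instances of a single $L$-formula witness this, since $\mu$ is regular and $>|T|$.

Under ${\rm Cov}_\mu$, each external $X$ is the union of fewer than $\mu$ external sets $\Subset_\mu X$, namely the $Y(M,b)$ for $b$ in a support. In \S2 we show that ${\rm Cov}_\mu$ always holds.

\begin{observation}\label{int}
If $Y_j\Subset_\mu X_j$ for $j<\gamma$, where $\gamma<\mu$, and the $Y_j$ have the f.i.p., then $\bigcap_jX_j\ne\emptyset$.
\end{observation}

\begin{proof}
Let $A$, of size $<\mu$, meet every finite intersection of the $Y_j$. Choose definable sets $D_j$ with $A\cap Y_j\subseteq D_j\subseteq X_j$. They have the f.i.p., so by saturation they have a common point.
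\end{proof}

\begin{claim}\label{round}
Assume ${\rm Cov}_\mu$, and let $X$ and all the $X_j$ be external.

\noindent 1) If $Z\Subset_\mu X$, then $Z\Subset_\mu X'\Subset_\mu X$ for some external $X'$.

\noindent 2) If $Z_j\Subset_\mu X_j$ for all $j$ in an arbitrary index set, and the $Z_j$ have the f.i.p., then some $\mu$-complete type contains all the $X_j$.
\end{claim}

\begin{proof}
1) Let $\theta(y,w)$ witness $Z\Subset_\mu X$. The set $E=\{e:\theta(M,e)\subseteq X\}$ is external, so it is the union of fewer than $\mu$ external sets $W\Subset_\mu E$. For one such $W$, every subset of $Z$ of size $<\mu$ lies in $\theta(M,e)$ for some $e\in W$. Otherwise the union of one counterexample for each $W$ would contradict the choice of $\theta$.

Let $X'=\bigcup_{e\in W}\theta(M,e)$, so $Z\Subset_\mu X'$. A subset of $X'$ of size $<\mu$ is covered using fewer than $\mu$ members of $W$. These lie in a definable $D\subseteq E$, and $\bigcup_{e\in D}\theta(M,e)$ is a definable subset of $X$.

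2) Call a proper filter $G$ of external sets \emph{round} if for each $X\in G$ there is $Z\in G$ with $Z\Subset_\mu X$. By (1) there are external $X_{j,n}$ with $X_{j,0}=X_j$ and $Z_j\Subset_\mu X_{j,n+1}\Subset_\mu X_{j,n}$. They generate a round filter. Extend it to a maximal round filter $G$. By \ref{int}, fewer than $\mu$ members of $G$ have a common point.

Given an external $X$, cover the whole space by fewer than $\mu$ sets $Z$, each of which is $\Subset_\mu X$ or $\Subset_\mu$ the complement of $X$. By the previous paragraph, one of them meets every member of $G$. Say $Z\Subset_\mu X$. Interpolating between $Z$ and $X$ as before, we get a round filter containing $G\cup\{X\}$. So $X\in G$, and $G$ is an ultrafilter.
\end{proof}

Let $(P,\le)$ be a nonempty external quasi-order which is \emph{$\mu$-directed}, that is, every subset of size $<\mu$ has an upper bound. A \emph{cone} is a set $P_{\ge t}$. A set is \emph{large} if it contains a cone, \emph{null} if it misses some cone, and \emph{cofinal} if it is not null. For members of an external family these are external conditions on the parameter. A union of fewer than $\mu$ null sets is null.

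\begin{claim}\label{split}
Let $P$ be as above and let $S(w,y,z)$ be external. There are finitely many cofinal external sets $W_i\subseteq P$ with the following property. If $q(z)$ has a support of size $<\mu$ and $\{e:(q\,z)S(e,a,z)\}$ is large, then for $q$-most $b$ some $W_i\setminus S(M,a,b)$ is null.
\end{claim}

\begin{proof}
Let $k$ be the VC dimension of the family $\mathcal S$ of all sets $S(M,a,b)$. Consider tuples $(v_0,\dots,v_{2k})$ of external types, each containing all cones. Choose one for which
\[
\Pi=\{\{i:D\in v_i\}:D\in\mathcal S\}
\]
is as large as possible. Fix a witness $D_\pi$ for each $\pi\in\Pi$. Choose $W_i\in v_i$ inside $P$ such that each $D_\pi$ contains $W_i$ or misses it.
\begin{enumerate}
\item[$(*)$] Each $D\in\mathcal S$ splits at most $k$ of the $W_i$ into two cofinal parts.
\end{enumerate}
[Why? Suppose that $D$ splits $W_i$ in this way for all $i\in s$, where $|s|=k+1$. Let $\eta\subseteq s$. For $i\in s$, replace $v_i$ by a type which contains $W_i$ and all cones, and which contains $D$ exactly when $i\in\eta$. The new tuple still has all the patterns in $\Pi$, so by maximality it has no others. Hence $\pi\cap s=\eta$ for some $\pi\in\Pi$. So the sets $D_\pi$ shatter any choice of points from the $W_i$, $i\in s$. This contradicts the choice of $k$.]

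Let $q$ and $a$ be as in the claim, and let $B$ be the support. Fix $i$, and let $B_i=\{b:W_i\cap S(M,a,b)\text{ is null}\}$. Choose $e\in W_i$ with $(q\,z)S(e,a,z)$ and outside the null sets given by all $b\in B\cap B_i$. Then $B_i\cap S(e,a,M)$ misses $B$, so $B_i\notin q$. Hence for $q$-most $b$, all $2k+1$ sets $W_i\cap S(M,a,b)$ are cofinal. Now apply $(*)$.
\end{proof}

\section{The covering theorem}

We prove ${\rm Cov}_\nu$ while controlling the type $q$. It will be a product of limits and of types with tiny support, and the limits will respect a given division into independent blocks.

\begin{definition}
A \emph{system} $\bQ$ is a tiny indexed family of external types, divided into \emph{blocks}, such that:
\begin{enumerate}
\item[(a)] each block has a \emph{length}, a regular $\mu\in[\kappa,\lambda)$, and its members are $\mu$-limits;
\item[(b)] members of different blocks commute.
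\end{enumerate}
Different blocks may have the same length. A system is \emph{extended} by adding members to its blocks and by adding new blocks. Blocks are never merged.
\end{definition}

\begin{theorem}\label{cover}
\underline{The Covering Theorem.}
Let $\bQ$ be a system with lengths $<\nu$, and let $X$ be external. There is an extension $\bQ'$ of $\bQ$ by finitely many types, with lengths $<\nu$, and a $\nu$-cover $(Y,q)$ of $X$ in which $q$ is a finite product of members of $\bQ'$ and of types with tiny support. In particular ${\rm Cov}_\nu$ holds.
\end{theorem}

The main step is the following.

\begin{claim}\label{one}
\underline{The One Block Claim.}
Assume that $\mu<\lambda$, that ${\rm Cov}_\mu$ holds, and that $\bQ$ is a system. Let $(P,\le)$, with $P\subseteq M^m$, be a $\mu$-directed external quasi-order having an unbounded subset $\{a_i:i<\mu\}$. Then there is a $\mu$-limit $r^*$ such that:
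\begin{enumerate}
\item[(a)] $P\in r^*$, and $P_{\le t}\notin r^*$ for all $t\in P$;
\item[(b)] $r^*$ commutes with all members of $\bQ$, except possibly those of one block, which has length $\mu$.
\end{enumerate}
\end{claim}

\begin{proof}
In this proof $\Subset$ means $\Subset_\mu$. By \ref{comm}(2), a $\mu$-limit commutes with the members of all blocks of length $\ne\mu$. So we may assume that all blocks have length $\mu$.

Call an external type $p(z)$ \emph{absorbed} if for every external $S(w,z)$,
\[
S(M,b)\text{ is large for $p$-most }b\quad\Longrightarrow\quad\{e:(p\,z)S(e,z)\}\text{ is large}.
\]
Applying this one quantifier at a time, we see that products of absorbed types are absorbed.

\medskip\noindent\underline{Stage A}: We choose a $\mu$-complete type $r(w,z)$ and a list $\langle p_\xi:\xi<\zeta\rangle$ of members of $\bQ$, with $\zeta<\kappa$.

\smallskip\noindent\underline{Case 1}: Some $p\in\bQ$ is not absorbed, as witnessed by $S$.

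Let the $p_\xi$ list the members of $\bQ$ outside the block of $p$. Put
\[
Z=\{(e,b):e\in P\text{ and }P_{\ge e}\subseteq S(M,b)\}.
\]
The projection of $Z$ to the variable $z$ belongs to $p$. By ${\rm Cov}_\mu$ and the $\mu$-completeness of $p$, so does the projection of some external $Z'\Subset Z$. For the same reason, for each $X\in p$ there is $X'\in p$ with $X'\Subset X$. The set $Z'$ and the sets $M^m\times X'$ have the f.i.p. So \ref{round}(2) gives a $\mu$-complete $r(w,z)$ which contains $Z$ and projects to $p$.

\smallskip\noindent\underline{Case 2}: All members of $\bQ$ are absorbed.

Let the $p_\xi$ list all of $\bQ$, and let $z$ be the empty tuple. Take a $\mu$-cover $(Y,q)$ of the set $\{(t,e):t\le e\}$, with a support $B$ of size $<\mu$. Apply \ref{split} to $Y$. For each $t\in P$ we get $i$ and $b\in B$ such that $W_i\setminus Y(t,M,b)$ is null. As $P$ is $\mu$-directed, one pair $(i,b)$ serves for all $t$ in a cofinal set $P_0\subseteq P$. Write $W=W_i$ and $Y_t=Y(t,M,b)$. Then
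\begin{enumerate}
\item[$(*)_1$] $W$ is cofinal, and for $t\in P_0$ the set $W\setminus Y_t$ is null and $Y_t\Subset P_{\ge t}$.
\end{enumerate}
By ${\rm Cov}_\mu$ there is a cofinal $W'\Subset W$. The sets $W'$ and $Y_t$ $(t\in P_0)$ have the f.i.p. So \ref{round}(2) gives a $\mu$-complete $r(w)$ containing $W$ and all cones. Every member of $r$ is cofinal.

\medskip\noindent\underline{Stage B}: We build the sequence.

Closing off in $\omega$ steps, choose an expansion $M^*$ of $M$ by fewer than $\mu$ external relations, including $P$, $\le$, and $Z$ or $W$, such that:
\begin{enumerate}
\item[$(*)_2$] the $\emptyset$-definable sets of $M^*$ are closed under the quantifiers of $r$, of the $p_\xi$, and in Case 1 of $p$; and each $\emptyset$-definable $X$ is a union of $\emptyset$-definable sets $\Subset X$.
\end{enumerate}
In this stage, formulas and ordinary types are those of $M^*$.

Fix a sequence converging to each member $p'$ of $\bQ$. If $|C|<\mu$, then all late enough terms $b$ of this sequence are \emph{generic over $C$}. This means that $\varphi(c,b)\Leftrightarrow(p'y)\varphi(c,y)$ for every formula $\varphi$ and every $c$ from $C$.

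At step $i<\mu$ we choose $d_i$ (for the variable $z$), then $e_i$ (for the variable $w$), and then $b_{i,\xi}$ for $\xi<\zeta$ in order. We maintain:
\begin{enumerate}
\item[$\boxplus$] A formula holds of finitely many of the chosen $(e_i,d_i)$ and $b_{i,\xi}$ iff it holds under the following string of quantifiers. First comes the quantifier of $r$ for each pair $(e_i,d_i)$. Then comes the quantifier of $p_\xi$ for each $b_{i,\xi}$. Within each of the two groups the order is the order of choice.
\end{enumerate}

Let $b_{i,\xi}$ be a term of the sequence of $p_\xi$ which is later than the terms already used and generic over all earlier choices. This preserves $\boxplus$.

In Case 1, choose $d_i$ in the same way from the sequence of $p$. The resulting type is given by the string in $\boxplus$ followed by the quantifier of $p$. Since $p$ commutes with each $p_\xi$, that quantifier can be moved to the end of the first group. Since $r$ projects to $p$, this agrees with what $\boxplus$ demands.

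So in both cases $\boxplus$ prescribes for $e_i$ a consistent complete type $\Sigma(w)$ over the earlier choices, which number fewer than $\mu$.
\begin{enumerate}
\item[$(*)_3$] For each $\sigma\in\Sigma$ there is $\sigma'\in\Sigma$ with $\sigma'(M)\Subset\sigma(M)$.
\end{enumerate}
[Why? Let $c$ be the parameters of $\sigma$. The prescribed type of $(w,c)$ over $\emptyset$ comes from a product of $\mu$-complete types, so it is realized in $M^*$. Apply $(*)_2$ to a realization, and take the fibre over $c$.]

In Case 1, $(*)_3$ and \ref{int} give $e_i$ realizing $\Sigma$.

In Case 2, choose $t_i\in P_0$ above all $a_j$ with $j<i$. We need one more property.
\begin{enumerate}
\item[$(*)_4$] Every formula in $\Sigma$ defines a cofinal set.
\end{enumerate}
[Why? Write the formula as $\sigma(w,e,b)$, where $e$ lists earlier $e_j$'s and $b$ lists earlier $b_{j,\xi}$'s. Let $q'(y)$ be the product of the $p_\xi$'s which corresponds to $b$. By $\boxplus$, the set $D=\{e':(q'y)\sigma(e',e,y)\}$ belongs to $r$, so it is cofinal. Suppose that $\sigma(M,e,b)$ is null. This is a first order property of $(e,b)$ in $M^*$. So by $\boxplus$, the set $\sigma(M,e,b')$ is null for $q'$-most $b'$. As $q'$ is absorbed, $D$ is null, a contradiction.]

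Since $W\in\Sigma$, it follows from $(*)_1$ and $(*)_4$ that $Y_{t_i}$ meets every member of $\Sigma$. By $(*)_1$, $(*)_3$ and \ref{int}, some $e_i\ge t_i$ realizes $\Sigma$.

\medskip\noindent\underline{Stage C}: We check the conclusion.

By $\boxplus$, the sequence $\langle e_i:i<\mu\rangle$ lies in $P$ and is indiscernible. For each $\xi$, it and $\langle b_{i,\xi}:i<\mu\rangle$ are mutually indiscernible. Let $r^*$ be its limit. Clause (b) follows from \ref{comm}(3).

Suppose that $t$ bounds a tail of the sequence. In Case 2, $t$ then bounds all the $a_i$, which is impossible. In Case 1 we have $(e_i,d_i)\in Z$, so $P_{\ge t}\subseteq S(M,d_i)$ for all large $i$. The $d_i$ converge to $p$, so $\{e:(p\,z)S(e,z)\}$ is large. This contradicts the choice of $S$. So (a) holds.
\end{proof}

\begin{proof}[Proof of \ref{cover}, the Covering Theorem]
We use induction on $\nu$, so ${\rm Cov}_\mu$ holds for all $\mu<\nu$. We may assume $X\ne\emptyset$. Take $\theta$ from \ref{facts}(2), and let $R(x,y)$ be the external relation ``$y\in\theta(M,x)\subseteq X$''. Then $\pi(x)=\{R(x,a):a\in X\}$ is finitely satisfiable, and each $R(e,M)$ with $e$ from $M$ is a definable subset of $X$.

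Work in a monster model of the theory of $M^{\rm Sh}$. For an external type $r$, let $r|C$ be the complete type $\{\varphi(y,c):c\text{ from }M\cup C,\ \varphi(M,c)\in r\}$.

A \emph{pattern} of length $n$ consists of an extension $\bQ'$ as in the theorem, types $r_1,\dots,r_n$, and a tuple $c=(c_1^0,c_1^1,\dots,c_n^0,c_n^1)$, such that:
\begin{enumerate}
\item[(i)] each $r_i$ belongs to $\bQ'$ or has tiny support;
\item[(ii)] $c_i^\ell$ realizes $r_i|C$, where $C$ is the set of entries preceding it;
\item[(iii)] $\pi(x)$ is consistent with $\rho(x,c):=\bigwedge_i\big(R(x,c_i^1)\wedge\neg R(x,c_i^0)\big)$.
\end{enumerate}
By (ii), the tuples $\langle c_i^{\eta(i)}:1\le i\le n\rangle$ have the same type for all $\eta\in\{0,1\}^n$. So by (iii), instances of $R$ shatter $\{c_1^0,\dots,c_n^0\}$. Hence $n$ is bounded. Fix a pattern of maximal length.

For finite $F\subseteq X$ put
\[
\cl(F)=\Big\{a\in X:\ \rho(x,c)\wedge\bigwedge_{f\in F}R(x,f)\vdash R(x,a)\Big\}.
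\]
This set is external and contains $F$. Also $F\subseteq\cl(F')$ implies $\cl(F)\subseteq\cl(F')$. Call $A\subseteq X$ \emph{bounded} if it is contained in some $\cl(F)$.
\begin{enumerate}
\item[$(*)_1$] Let $X\in r$. Suppose that $r$ has tiny support, or that $r$ can be added to $\bQ'$ in a block of length $<\nu$. Then $\cl(F)\in r$ for some $F$.
\end{enumerate}
[Why? Suppose not, and let $c^0$ realize $r|c$. By compactness, some $d$ realizes $\pi(x)\cup\{\rho(x,c),\neg R(x,c^0)\}$. Let $c^1$ realize $r|cc^0d$. As $X\in r$ and $d$ realizes $\pi$, we have $R(d,c^1)$. This gives a longer pattern.]
\begin{enumerate}
\item[$(*)_2$] Tiny subsets of $X$ are bounded. For some $m\ge1$, every bounded set lies in $\cl(e)$ for some $e\in X^m$.
\end{enumerate}
[Why? If $A$ is unbounded, then the sets $A\setminus\cl(F)$ have the f.i.p. So some type with support $A$ contains no $\cl(F)$. For tiny $A$ this contradicts $(*)_1$. It is enough to prove the second assertion for finite sets. If it failed for every $m$, the union of countably many finite counterexamples would be tiny and unbounded.]

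Let $P=X^m$, and put $e\le e'$ if all entries of $e$ lie in $\cl(e')$. This is a directed external quasi-order.
\begin{enumerate}
\item[$(*)_3$] All subsets of $X$ of size $<\nu$ are bounded. Hence $P$ is $\nu$-directed.
\end{enumerate}
[Why? Suppose that the least size $\mu$ of an unbounded set $A$ is $<\nu$. By $(*)_2$, $\mu\ge\kappa$. If $\mu$ were singular, $A$ would be covered by $\cf(\mu)$ sets $\cl(F_i)$. Then $\bigcup_iF_i$ would be bounded, and so would $A$. So $\mu$ is regular.

Now $P$ is $\mu$-directed and has an unbounded subset of size $\mu$. Take $r^*$ from \ref{one}. By \ref{one}(a) and directedness, one of the $m$ projections $r$ of $r^*$ contains no $\cl(F)$. This $r$ is a $\mu$-limit, and it commutes with every type with which $r^*$ commutes. So it can be added to $\bQ'$, either in the exceptional block of \ref{one}(b) or as a new block. This contradicts $(*)_1$.]

Let $q(z)$ be the type of $c$ over $M^{\rm Sh}$. By (ii) it is a product of the $r_i$, each taken twice. In particular it has a support of size $<\nu$. Put
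\[
\chi(x,z,w)=\rho(x,z)\wedge\bigwedge_{l<m}R(x,w_l),\qquad
S(w,y,z)=\exists x\,\chi\wedge\forall x\,(\chi\to R(x,y)).
\]
For $e,b$ from $M$, the set $S(e,M,b)$ is contained in a definable subset of $X$. For $a\in X$, the set $\{e:(q\,z)S(e,a,z)\}$ contains the cone above $(a,\dots,a)$.

Take the sets $W_i$ from \ref{split}, and let $Y(a,b)$ say that some $W_i\setminus S(M,a,b)$ is null. Then $(q\,z)Y(a,z)$ for all $a\in X$.

Finally, let $A\subseteq Y(M,b)$ have size $<\nu$. For each $i$, choose $e_i\in W_i$ outside all those sets $W_i\setminus S(M,a,b)$, $a\in A$, which are null. Then $A\subseteq\bigcup_iS(e_i,M,b)$, and this finite union lies in a definable subset of $X$. So $Y(M,b)\Subset_\nu X$, and $(Y,q)$ is a $\nu$-cover.
\end{proof}

\section{Frames}

From now on $\Subset$ means $\Subset_\lambda$, where $\lambda$ is the cardinality of the model at hand.

\begin{definition}\label{frame}
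Let $M^+$ be an expansion of $M$ by external relations, in a tiny language $L^+$.

\noindent 1) A \emph{bound} for an $L^+$-formula $X(y;x)$ is an $L^+$-formula $V(y;x,\bar z)$ such that $V(M,a,\bar b)\Subset X(M,a)$ for all $a,\bar b$ from $M$. The tuple $x$ may be empty. A bound remains a bound when some of the variables $y$ are treated as parameters.

\noindent 2) A \emph{frame} on $M$ is a triple $\bff=(M^+,I,\bB)$ such that:
\begin{enumerate}
\item[(a)] $I=\langle I_u:u\in\Lambda\rangle$ is an array in $M^+$ with lengths $<\lambda$;
\item[(b)] $\bB$ is a set of pairs $(V,X)$ in which $V$ is a bound for $X$;
\item[(c)] whenever $M^+\models X(a)$ for an $L^+$-formula $X(y)$, there is $(V,X)\in\bB$ with $V\in\ev_I(a)$.
\end{enumerate}
Its \emph{code} is $(L^+,\Lambda,\Phi,\bB)$, where $\Phi$ is the chain type of $I$. Note that $\Phi$ contains the theory of $M^+$, and that the code records neither $\lambda$ nor the lengths.

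\noindent 3) A frame $\bff'$ on $M$ \emph{extends} $\bff$ if its structure expands $M^+$, $\bB\subseteq\bB'$, $\Lambda\subseteq\Lambda'$, and for $u\in\Lambda$ the restriction of $I'_u$ to the coordinates of $I_u$ is a cofinal subsequence of $I_u$.
\end{definition}

The \emph{trivial frame} has $M^+=M$ and $\Lambda=\emptyset$, and $\bB$ lists all bounds. Its code depends only on $T$. If $\bff'$ extends $\bff$, then $\ev_I(a)$ is the restriction of $\ev_{I'}(a)$ to the old language and variables.

\begin{claim}\label{dense}
Let $\bff$ be a frame. For any tiny family of external sets there is a frame $\bff'$ extending $\bff$ in which these sets are $\emptyset$-definable, and in which $\bB'$ lists all bounds.
\end{claim}

\begin{proof}
Start with the system whose $u$-th block consists of the limits of the finite subtuples of $I_u$. It is a system by \ref{comm}(3). Add the given sets to the language.

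Now repeat the following $\omega$ times. Apply \ref{cover} with $\nu=\lambda$ to each $\emptyset$-definable set in turn, taking unions of systems at limit steps. Add to the language each relation $Y$ obtained, and names for the elements of the tiny supports used. Add also all relations $(p\,x)\varphi$, with $p$ in the current system and $\varphi$ in the current language. The result is a tiny language $L'$ and a system $\bQ$.

List the old sequences $I_u$, together with one sequence converging to each new member of $\bQ$. We thin these sequences, treating their lengths $\mu$ in increasing order. For a given $\mu$, at step $i<\mu$ we choose one further term from each sequence of length $\mu$, in a fixed order. Each term is chosen generic, for $L'$, over all earlier choices. This is possible because there are fewer than $\mu$ earlier choices. Let the $i$-th term of $I'_u$ consist of the terms chosen at step $i$ from the sequences of block $u$.

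By genericity, the $L'$-type of a finite selection is given by the corresponding string of quantifiers, in the order of choice. Quantifiers from different blocks commute. So the type depends only on the order pattern within each block, and $I'$ is an array.

It remains to check \ref{frame}(2)(c). Let $X(a)$ hold, and let $(Y,q)$ be the cover chosen for $X$, so that $(q\,z)Y(a,z)$. By \ref{comm}(2) we may move the factors of $q$ with tiny support to the front. We may then replace their variables by suitable named elements. This gives a bound $V$ for $X$ and $p_1,\dots,p_k\in\bQ$ with
\[
(p_1z_1)\cdots(p_kz_k)\,V(a,z_1,\dots,z_k).
\]
Read $z_j$ as the appropriate coordinates of level $j$ of a chain. Choosing these levels successively, we see that $V(a,\bar b)$ holds for chains in arbitrarily late tails. By \ref{tails}, $V\in\ev_{I'}(a)$.
\end{proof}

\begin{claim}\label{unique}
\underline{The Uniqueness Claim.}
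Let $\bff_1,\bff_2$ be frames with the same code and the same lengths, on saturated models $M_1,M_2$ of the same cardinality $\lambda$. Then $M_1^+\cong M_2^+$, by an isomorphism which matches the arrays.
\end{claim}

\begin{proof}
The map matching the arrays is $L^+$-elementary and has size $<\lambda$. By back and forth, it suffices to extend any $L^+$-elementary map $h$ which contains it and has size $<\lambda$ to a given $c\in M_1$.

For each formula $X(y,a)$ in the type of $c$ over the domain of $h$, choose $(V,X)\in\bB$ and a chain $\bar b$ with $V(c,a,\bar b)$. The sets $V(M_2,h(a),h(\bar b))$ have the f.i.p., because $h$ is elementary. Each is $\Subset$ the corresponding $X(M_2,h(a))$. Now \ref{int} gives an image for $c$.
\end{proof}

\begin{claim}\label{cofinal}
In a frame, suppose that $Z\Subset X(M,a)$, where $X(y;x)\in L^+$. Then there are $\theta(y,w)\in L$ and a bound $W$ for
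\[
E(w;x):=\forall y\,(\theta(y,w)\to X(y,x))
\]
such that for late $\bar b$, every subset of $Z$ of size $<\lambda$ lies in $\theta(M,e)$ for some $e\in W(M,a,\bar b)$.

Moreover, $V:=\exists w\,(W\wedge\theta)$ is a bound for $X$, and $Z\Subset V(M,a,\bar b)$ for late $\bar b$.
\end{claim}

\begin{proof}
Let $\theta$ witness $Z\Subset X(M,a)$. For $A\subseteq Z$ of size $<\lambda$, choose $e_A\in E(M,a)$ with $A\subseteq\theta(M,e_A)$. By \ref{frame}(2)(c), some bound $W$ for $E$ satisfies $W(e_A,a,\bar b)$ for all chains beyond some threshold. Only the finitely many sequences mentioned in $W$ matter for the threshold. So there are fewer than $\lambda$ possibilities for $W$ and the threshold together. As $\lambda$ is regular, one possibility serves for cofinally many $A$, hence for all $A$. The last sentence follows as in \ref{round}(1).
\end{proof}

\section{Existence of frames with prescribed cardinals}

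\begin{theorem}\label{exist}
\underline{The Stretching Theorem.}
Let $\bff$ be a frame on $M$. Let $\lambda'=(\lambda')^{<\lambda'}\ge\kappa$, and for $u\in\Lambda$ let $\mu'_u\in[\kappa,\lambda')$ be regular. Then there is a frame $\bg$ on a saturated model of cardinality $\lambda'$, with the same code as $\bff$ and with lengths $\mu'_u$. Moreover, every eventual type realized in $\bg$ is realized in $\bff$.
\end{theorem}

For the rest of the section, fix a monster model $\gC$ of the theory of $M^+$. By compactness, fix in it an array $J$ with chain type $\Phi$ and lengths $\mu'_u$. Chains and eventual types in $\gC$ refer to $J$. ``Bound'' means any bound in the sense of $M^+$.

\begin{definition}
1) An eventual type is \emph{admissible} if it is $\ev_I(a')$ for some $a'$ from $M$. A tuple $a$ from $\gC$ is admissible if $\ev_J(a)$ is. In that case, any $a'$ from $M$ with $\ev_I(a')=\ev_J(a)$ is a \emph{twin} of $a$. A set is admissible if all its finite tuples are.

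\noindent 2) $Z\ll X(\gC,a)$ means that for some bound $V$ for $X(y;x)$ we have $Z\subseteq V(\gC,a,\bar b)$ for late $\bar b$.
\end{definition}

The next claim collects everything that we shall use about admissibility.

\begin{claim}\label{props}
In clauses (b)--(f), the sets $Z$ and $X$ are $L^+$-definable in $\gC$, and the parameters of each assertion together form an admissible tuple. The tuple $c$ in (f) is exempt from this requirement.
\begin{enumerate}
\item[(a)] The set $\bigcup J$ is admissible, and so is the set of entries of an admissible tuple. An admissible eventual type which contains $X(y;x)$ contains a bound for it.
\item[(b)] The relation $Z\ll X$ depends only on the two sets, and it implies $Z\subseteq X$. It is preserved by shrinking $Z$, by enlarging $X$, and by finite intersections. If $X$ is $L$-definable then $X\ll X$. If $V$ is a bound for $X$ then $V(\gC,a,b)\ll X(\gC,a)$.
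\item[(c)] If $Z\ll X(\gC,a)$, then some bound $V$ for $X$ has $Z\ll V(\gC,a,\bar b)$ for late $\bar b$.
\item[(d)] If $X(\gC,a)\ne\emptyset$, then some bound $V$ for $X$ has $V(\gC,a,\bar b)\ne\emptyset$ for late $\bar b$.
\item[(e)] If $Z\ll X(\gC,a)$, then there are $\theta\in L$ and a bound $W$ for the formula $E$ of \ref{cofinal} such that for late $\bar b$, every finite subset of $Z$ lies in $\theta(\gC,e)$ for some $e\in W(\gC,a,\bar b)$.
\item[(f)] For admissible $a$ and arbitrary $c$ from $\gC$, some admissible eventual type contains every $\varphi(y;x,\bar z)$ such that $\{c\}\ll\varphi(\gC,a,\bar b)$ for late $\bar b$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $a'$ be a twin of $a$, and let $b,b'$ be corresponding finite parts of late chains in $J$ and $I$. By \ref{tails}, $a'b'$ is a twin of $ab$. Together with \ref{frame}(2)(c), this gives (a).

Next, if $d'a'$ is a twin of $da$, then
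\[
Z(\gC,d)\ll X(\gC,a)\iff Z(M,d')\Subset X(M,a').
\]
Indeed, ``$Z(\gC,d)\subseteq V(\gC,a,\bar b)$ for late $\bar b$'' is recorded in the eventual type of $da$. So the forward implication follows from the definition of a bound, and the backward one from \ref{cofinal}.

Clause (b) now follows from the corresponding properties of $\Subset$, by taking a twin of all the parameters at once. Clauses (c) and (e) follow from \ref{cofinal} in the same way. So does (d), on applying \ref{cofinal} to a singleton inside $X(M,a')$.

For (f), let $a'$ be a twin of $a$. Choose tails $J^0$ of $J$ which are mutually indiscernible over $ca$, and tails $I^0$ of $I$ which are mutually indiscernible over $a'$. Put
\[
\Sigma(y)=\{\varphi(y,a',\bar b'):\varphi\in\ev_J(ca),\ \bar b'\text{ a chain in }I^0\}.
\]
This set has fewer than $\lambda$ formulas. It is finitely satisfiable in $M^+$. To see this, copy the finitely many indices involved into $J^0$, preserving their order. There $c$ is a witness, and the resulting existential statement passes from $a$ to its twin.

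Suppose that $\{c\}\ll\varphi(\gC,a,\bar b)$ for late $\bar b$, and take such a $\bar b$ in $J^0$. We find that $\ev_J(ca)$ contains a bound $V(y;x,\bar z,\bar z')$ for $\varphi$, where $\bar z'$ consists of levels after those used by $\varphi$. So for each chain $\bar b'$ in $I^0$, some member of $\Sigma$ defines a set $\Subset\varphi(M,a',\bar b')$. By \ref{int}, one $c'$ from $M$ satisfies $\varphi(c',a',\bar b')$ for all these $\varphi$ and $\bar b'$. Then $\ev_I(c'a')$ is as required.
\end{proof}

\begin{claim}\label{ext}
Let $A\supseteq\bigcup J$ be admissible. Suppose that $Z_j\ll X_j$ are $A$-definable sets and that the $Z_j$ have the f.i.p. Then there is $c\in\bigcap_jX_j$ such that $Ac$ is admissible.
\end{claim}

\begin{proof}
Call a proper filter $G$ of $A$-definable sets round if for each $X\in G$ there is $Z\in G$ with $Z\ll X$. By \ref{props}(b),(c), whenever $Z\ll X$ there are $A$-definable sets $X^n$ with $X^0=X$ and $Z\ll X^{n+1}\ll X^n$. So, as in \ref{round}, there is a maximal round filter $G$ containing all the $X_j$. Moreover, if $Z\ll X$ and $Z$ meets every member of $G$, then $X\in G$. Let $c$ from $\gC$ lie in all members of $G$.
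\begin{enumerate}
\item[$(*)$] $G$ is an ultrafilter.
\end{enumerate}
[Why? Suppose that it contains neither $X(\gC,a)$ nor its complement. Let $V$ be a bound for $X$ or for $\neg X$, and let $\bar b$ be a chain. Then $V(\gC,a,\bar b)$ misses some member of $G$, so $\neg V(\gC,a,\bar b)\in G$. By roundness, $\{c\}\ll\neg V(\gC,a,\bar b)$. By \ref{props}(f), some admissible eventual type contains $\neg V$ for all these $V$. But this type contains $X$ or $\neg X$, contradicting \ref{props}(a).]

So $G=\tp(c/A)$. Let $a$ be from $A$ and let $\varphi\in\ev_J(ca)$. For late $\bar b$ we have $\varphi(\gC,a,\bar b)\in G$, and hence $\{c\}\ll\varphi(\gC,a,\bar b)$. By \ref{props}(f), $\ev_J(ca)$ is admissible.
\end{proof}

\begin{proof}[Proof of \ref{exist}, the Stretching Theorem]
Start from $\bigcup J$, which has size $<\lambda'$, and apply \ref{ext} $\lambda'$ times, taking unions at limits. As $\lambda'=(\lambda')^{<\lambda'}$, bookkeeping gives an admissible set $M'\supseteq\bigcup J$ of size $\le\lambda'$ such that:
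\begin{enumerate}
\item[$\boxtimes$] for any fewer than $\lambda'$ pairs $Z_j\ll X_j$ of $M'$-definable sets, if the $Z_j$ have the f.i.p., then $\bigcap_jX_j$ meets $M'$.
\end{enumerate}

By \ref{props}(b),(d) and $\boxtimes$, every nonempty $M'$-definable set meets $M'$. So $M'\prec\gC$. By $\boxtimes$ for $L$-definable sets, the $L$-reduct of $M'$ is saturated of cardinality $\lambda'$.

The relations of $L^+$ are external in $M'$. Indeed, if $R^{M^+}=\varphi(M,d)$, then the theory of $M^+$ says that the $\varphi$-type prescribed by $R$ is finitely satisfiable.

Next, if $Z\ll X(\gC,a)$ are $M'$-definable, then $Z(M')\Subset X(M',a)$. To see this, take $\theta$, $W$ and a late $\bar b$ from \ref{props}(e). Let $A\subseteq Z(M')$ have size $<\lambda'$. The sets $\theta(t,\gC)$ for $t\in A$, together with $W(\gC,a,\bar b)$, have the f.i.p. By \ref{props}(b) and $\boxtimes$, there is $e$ from $M'$ such that $E(e,a)$ holds and $A\subseteq\theta(M',e)$, as required.

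In particular, by \ref{props}(b), every bound of $M^+$ is a bound in $M'$. Since $M'$ is admissible, it inherits \ref{frame}(2)(c). So $\bg=(M',J,\bB)$ is the required frame.
\end{proof}

\section{Consequences for pairs}

\begin{proof}[Proof of \ref{main}, the Transfer Theorem]
For tiny tuples $d_\ell$ from $N_\ell$, write $d_1\sim d_2$ if the following holds. There are frames $\bff_\ell$ on $M_\ell$ with the same code, and for each $\varphi(x,y)\in L$ there is an $L^+$-formula $R_\varphi(y)$ which defines $\varphi(d_\ell,M_\ell)$ in $M_\ell^+$ for both $\ell=1$ and $\ell=2$.

The trivial frames show that the empty tuples are related. If $d_1\sim d_2$, then $d_1\mapsto d_2$ is a partial isomorphism of the pairs. Indeed, the $R_\varphi$ determine the $L$-type of $d_\ell$, and the $i$-th entry of $d_\ell$ is in $M_\ell$ iff $R_{x_i=y}$ is nonempty. By symmetry and the back and forth criterion for $\bbL_{\infty,\kappa}$, it is enough to prove:
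\begin{enumerate}
\item[$(*)$] if $d_1\sim d_2$ and $e_1$ is a tiny tuple from $N_1$, then $d_1e_1\sim d_2e_2$ for some $e_2$ from $N_2$.
\end{enumerate}

By \ref{dense}, extend $\bff_1$ to a frame $\bff_1'$ with formulas $R'_\varphi$ defining all the sets $\varphi(d_1e_1,M_1)$. By \ref{exist}, there is a frame $\bg'$ with the code of $\bff'_1$ on a saturated model of cardinality $\lambda_2$. We choose its lengths as follows. The old indices $u$ get the lengths they have in $\bff_2$. The new indices get length $\kappa$. This is the only use of $\kappa<\lambda_2$.

Restrict $\bg'$ to the language, indices, coordinates and set $\bB$ of $\bff_1$, and call the result $\bg$. Every eventual type realized in $\bg'$ is realized in $\bff'_1$. So every eventual type realized in $\bg$ is realized in $\bff_1$. Hence $\bg$ satisfies \ref{frame}(2)(c), and it is a frame. It has the code and the lengths of $\bff_2$. By \ref{unique} we may assume $\bg=\bff_2$.

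Interpreted in $\bg'$, the formulas $R'_\varphi$ define a complete type over $M_2$ extending $\tp(d_2/M_2)$. This is because finite satisfiability, completeness and agreement with the $R_\varphi$ are expressed by sentences of the common theory of $\bff_1'$ and $\bg'$. As $N_2$ is $\lambda_2^+$-saturated, this type is realized by $d_2e_2$ for some $e_2$ from $N_2$. The frames $\bff'_1$ and $\bg'$ witness $d_1e_1\sim d_2e_2$.
\end{proof}

The proof also works when $\lambda_1=\lambda_2=\kappa$, since then every frame has $\Lambda=\emptyset$.

\begin{proof}[Proof of Conclusion \ref{cons}]
The reduct of a $\lambda$-pair to a countable sublanguage is again a $\lambda$-pair. So we may assume that $T$ is countable and $\kappa=\aleph_1$. Part (1) now follows from \ref{main}.

2) Apply the preceding proof to two copies of the given pair. It shows that the $\bbL_{\infty,\aleph_1}$-type of a finite tuple is determined by the code of a suitable frame together with the formulas $R_\varphi$. Such a frame exists by \ref{dense}. Up to renaming symbols and indices, there are at most $2^{\aleph_0}$ possibilities for these data.

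Suppose that the pair interprets $(\theta,\mathcal P(\theta\times\theta),\in)$. With a well-ordering of $\theta$ as one more parameter, each element of $\theta$ is definable in $\bbL_{\infty,\aleph_0}$. Hence so is each relation on $\theta$. This gives $2^\theta$ different types of finite tuples, so $2^\theta\le2^{\aleph_0}$.

3) We describe the back and forth system using only countable objects. Consider all countable quadruples $\bc=(L^+,\Lambda,\Phi,\bB)$ of the following kind. The type $\Phi$ describes mutually indiscernible sequences in an expansion of a model of $T$ by external relations. The set $\bB$ consists of pairs of formulas $(V,X)$ with variables as in \ref{frame}(1).

The possible eventual types are the complete types $\Psi(x,\bar z)\supseteq\Phi$ which make the sequences mutually indiscernible over $x$. Call $\Psi$ \emph{$\bc$-admissible} if for each $\varphi(x,\bar z)\in\Psi$ there is $(V,\varphi)\in\bB$ with $V(x,\bar z,\bar z')\in\Psi$. Here no variable of $\varphi$ is treated as a parameter, and $\bar z'$ consists of levels after those used by $\varphi$.

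A frame with code $\bc$ realizes exactly the $\bc$-admissible eventual types. One direction is \ref{frame}(2)(c), applied to a tuple together with part of a late chain. The other is the proof of \ref{props}(f) with $a$ empty.

Call $\bc$ \emph{sound} if \ref{props} holds when ``admissible'' means $\bc$-admissible and the bounds are those listed in $\bB$. Each clause of \ref{props} quantifies only over formulas and over eventual types of finite tuples. So soundness is expressible in second order arithmetic with the parameter $T$.

The code of a frame in which $\bB$ lists all bounds is sound. Conversely, the proofs of \ref{ext} and \ref{exist} use only \ref{props}, the assumption on $\Phi$, and the fact that admissible types satisfy \ref{frame}(2)(c). So every sound $\bc$ is the code of frames with any prescribed cardinals.

Equip sound codes with formulas $R_\varphi$ describing the complete type of a finite tuple. Say that $\bc'$ \emph{extends} $\bc$ if all its data extend those of $\bc$, and every $\bc'$-admissible type restricts to a $\bc$-admissible one. Let $d$ be a tuple in a $\lambda$-pair with $\lambda\ge\aleph_2$, described by a frame with sound code $\bc$. Then:
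\begin{enumerate}
\item[$\bullet$] by \ref{dense}, every tuple $de$ is described by a sound extension of $\bc$;
\item[$\bullet$] by the proof of $(*)$, every sound extension of $\bc$ in one more variable describes some tuple $de$.
\end{enumerate}

Define ``$\bc$ satisfies $\psi$'' by recursion on first order formulas $\psi$ of the pair. Atomic formulas are read off from $\Phi$ and the $R_\varphi$. Connectives have their usual meaning. An existential quantifier ranges over sound extensions in one more variable. By the two facts above, this agrees with truth in the pair. Starting from the code of the trivial frame, we get a recursive translation of sentences into second order arithmetic.
\end{proof}

\medskip\centerline{$*\qquad*\qquad*$}\medskip

We turn to sharpness. The first example shows that the pair can detect whether a cofinality equals $\lambda$.

\begin{example}\label{ex1}
Let $T$ be a complete theory of algebraically closed nontrivially valued fields. A $\kappa$-pair is not $\bbL_{\infty,\kappa}$-equivalent to any $\lambda$-pair with $\lambda>\kappa$.
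\end{example}

\begin{proof}
Every initial segment $D$ of the value group of $M$ has the form $\{\gamma:\gamma<v(d)\}$ for some $d\in N$. So the following is a sentence of $\bbL_{\infty,\kappa}$.
\begin{enumerate}
\item[$\psi_\kappa$:] For every initial segment $D$ of cofinality $\ge\kappa$ there is $e\in N$ with $\{v(e-a):a\in M\}=D$.
\end{enumerate}

First let $M=\{m_\alpha:\alpha<\kappa\}$. Given $D$, let $\langle\gamma_\alpha:\alpha<\kappa\rangle$ be increasing and cofinal in it. We choose decreasing open balls $B_\alpha$ over $M$, of radius $\gamma_\alpha$, with $m_\alpha\notin B_\alpha$. At step $\alpha$, saturation gives a point of $M$ in all earlier balls. The closed ball of radius $\gamma_\alpha$ around it contains two disjoint open balls of that radius, and one of them omits $m_\alpha$. Any $e\in N$ lying in all the $B_\alpha$ is as required. So $\psi_\kappa$ holds.

Now let $\lambda>\kappa$, and let $D$ be generated by an increasing sequence $\langle\gamma_\alpha:\alpha<\kappa\rangle$. Suppose that $e$ is as in $\psi_\kappa$. Choose $a_\alpha\in M$ with $v(e-a_\alpha)=\gamma_\alpha$. By saturation, some $a\in M$ has $v(a-a_\alpha)\ge\gamma_\alpha$ for all $\alpha$. Then $v(e-a)\notin D$. So $\psi_\kappa$ fails.
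\end{proof}

\begin{example}\label{ex2}
1) There is a countable stable theory whose $\lambda$-pairs interpret second order logic on $\aleph_0$.

\noindent 2) There are a countable dependent theory and a first order sentence which fails in its $\lambda$-pairs for all $\lambda\ge\aleph_2$, but holds in its $\aleph_1$-pairs (these exist under CH).
\end{example}

\begin{proof}
Let $K$ be an infinite dependent structure in a countable language, with $|K|^{\aleph_0}=|K|$. Form $K^*$ by adding two sorts. The first is the set $Q$ of all $\omega$-sequences from $K^2$, with the coordinate maps $f_n:Q\to K^2$ for $n\ge1$. The second is a set mapped onto $Q\times K^2$. Its fibre over $(\eta,a)$ has $n$ elements if $n$ is least with $f_n(\eta)=a$, and it has $|K|$ elements if there is no such $n$.

Obtain $K^*_n$ from $K^*$ by keeping only $f_1,\dots,f_n$ and enlarging every fibre of size $>n$ to size $|K|$. This structure is interpretable in $K$. By an Ehrenfeucht--Fra\"iss\'e game played fibre by fibre, any given formula is preserved by the inclusion of $K^*$ in $K^*_n$ once $n$ is large enough. So $K^*$ is dependent, and it is stable if $K$ is.

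Take a $\lambda$-pair of models of its theory, and $(\eta,a)$ from $M$. The fibre over $(\eta,a)$ in $N$ is contained in $M$ iff it is finite, iff $a=f_n(\eta)$ for some $n$. By saturation, every nonempty countable subset of $K(M)^2$ is $\{f_n(\eta):n\ge1\}$ for some $\eta$ from $M$. So first order formulas of the pair can quantify over countable binary relations on $K(M)$.

For (1), let $K$ be a pure set. For (2), let $K$ be as in \ref{ex1}. The sentence $\psi_{\aleph_1}$ is then first order.
\end{proof}

\begin{question}\label{q}
1) Does \ref{main} extend to finite chains $M_0\prec\dots\prec M_n$ of saturated models of a dependent theory, when the cardinalities are far apart?

\noindent 2) Which independent theories have $\lambda$-pairs that interpret second order logic on $\lambda$?
\end{question}

\end{document}
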